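\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}

\title{Oriented cobordism, Pontryagin numbers, and profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Z$ be a closed oriented smooth manifold of dimension $4k\geq 8$ and signature zero. We construct closed aspherical smooth manifolds $M$ and $N$ with good (in the sense of Serre) fundamental groups, and a degree one map $N\to M$ inducing an isomorphism of profinite completions, such that $M$ bounds and $N$ is cobordant to a non-zero multiple of $Z$. Consequently, apart from multiples of the signature, no rational linear combination of Pontryagin numbers is a profinite invariant of such manifolds.
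\end{abstract}
\maketitle

\section{Introduction}

The finite quotients of a $3$-manifold group determine much of the topology and geometry of the manifold, see for example \cite{WZ,Liu}. Hughes and Ng \cite{HN} showed that they also carry geometric information in higher dimensions. Recall that a group $G$ is \emph{good} if $G\to\widehat G$ induces an isomorphism from continuous to ordinary cohomology for every finite coefficient module. Call a closed connected aspherical manifold \emph{good} if its fundamental group is. The main theorem of \cite{HN} states that good smooth manifolds with profinitely isomorphic fundamental groups are unoriented cobordant, agree on the existence of spin and spin$^\CC$ structures, and have congruent signatures modulo $8$. The same paper compares their Pontryagin numbers modulo $3$.

An oriented cobordism class is determined by its Stiefel--Whitney and Pontryagin numbers \cite{Wall60}. Thus, what separates this theorem from its oriented version is the profinite invariance of the Pontryagin numbers. There is reason to expect such invariance. The Novikov conjecture predicts that the Pontryagin numbers of an aspherical manifold depend, up to sign, only on its fundamental group. Moreover, the completion of a good group retains the cohomology, with finite coefficients, of every finite cover. We show that the expectation is false.

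A map is a \emph{profinite equivalence} if it induces an isomorphism between the profinite completions of the fundamental groups. From now on, cobordism means oriented cobordism.

\begin{thmx}\label{A}
Let $Z$ be a closed oriented smooth manifold of dimension $4k\geq8$. The following are equivalent:
\begin{enumerate}
\item the signature $\sigma(Z)$ vanishes;
\item there is a degree one profinite equivalence $N\to M$ of good oriented smooth manifolds such that $M$ is null-cobordant and $N$ is cobordant to a positive multiple of $Z$.
\end{enumerate}
In {\rm(2)} one may take $M$ and $N$ to be spin.
\end{thmx}

Kahn \cite{Kahn} proved that the only homotopy invariant rational combinations of Pontryagin numbers are the multiples of the signature. Theorem~\ref{A} gives the same conclusion for profinite equivalences of good aspherical manifolds.

\begin{corx}\label{B}
Let $\psi$ be a rational linear combination of Pontryagin numbers in dimension $4k$. Amongst good oriented smooth manifolds the following hold.
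\begin{enumerate}
\item The number $\psi$ is preserved by all degree one profinite equivalences if and only if it is a multiple of the signature.
\item If $\psi$ is not a multiple of the signature, then $\widehat{\pi_1M}$ does not determine whether $\psi(M)=0$, even for spin manifolds. This applies to the $\hat A$-genus whenever $k\geq2$.
\item In positive dimensions $n\neq4$, the group $\widehat{\pi_1M}$ determines the cobordism class of $M$ up to sign if and only if $4\nmid n$.
\end{enumerate}
\end{corx}

The maps in Theorem~\ref{A} are integral homology equivalences on all corresponding finite covers. So the homotopy invariance of rational Pontryagin classes predicted by the Novikov conjecture has no profinite analogue.

\begin{remark}
As in \cite{HN}, goodness does not include residual finiteness, and the groups $\pi_1N$ we construct are not residually finite. Nor do we decide whether the signature is preserved, up to sign, by abstract isomorphisms of completions. See Section~\ref{sec:limits}.
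\end{remark}

The key step is to construct two aspherical fillings of one boundary which finite covers cannot tell apart. An \emph{exchange pair} consists of compact connected oriented aspherical topological manifolds $W_1$ and $W_0$ with the same non-empty smooth boundary, and a map $f\colon W_1\to W_0$ which is the identity on the boundary, such that
\begin{enumerate}
\item[(E1)] $\pi_1W_0$ is good;
\item[(E2)] $f$ is a $\pi_1$-surjective profinite equivalence;
\item[(E3)] $f$ induces an isomorphism on homology with coefficients in every finite $\pi_1W_0$-module.
\end{enumerate}
Let $s_k$ be the Pontryagin number given by the $k$th power sum of the Pontryagin roots.

\begin{thmx}\label{C}
For every $k\geq2$ there is a $4k$-dimensional exchange pair with $s_k(W_1\cup-W_0)\neq0$.
\end{thmx}

Here is the mechanism. If an element is conjugate to its $q$th power, then its order in every finite quotient is prime to $q$. A local system with suitable cyclotomic monodromy around such a loop is therefore acyclic, and stays so after tensoring with any finite module. We find a good group containing a rationally essential graph manifold all of whose Seifert fibres have this property. This is compatible with goodness because the two Seifert pieces use \emph{coprime} values of $q$. Over this cycle we insert a fibre of non-zero signature. The result is a change in a higher signature that no finite cover detects.

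Several ingredients come from earlier work. Modifying a manifold by a module that is acyclic over a chosen ring is the idea behind homology surgery \cite{CS}. Goodness for non-efficient splittings is studied in \cite{CW}. Our fibres are aspherical relatives of cyclic suspensions of knots \cite{KN}. We replace discs by acyclic aspherical complexes as in \cite{BDH}; Higman's group and monodromies $h$ with $1-h_*$ invertible are also combined in \cite{Kim}. We close up with Davis' reflection trick \cite{Davis,DJW}, and remove finite obstructions in finite covers in the spirit of Sullivan \cite{Sul}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the results we use from group theory and surgery. In Section~\ref{sec:group} we construct the good group, and in Section~\ref{sec:fibre} the fibres. In Section~\ref{sec:main} we prove Theorem~\ref{C}, and then Theorem~\ref{A} and Corollary~\ref{B}. Section~\ref{sec:limits} records what is left open.

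\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Manifolds are compact and oriented, apart from infinite covers, and corners are rounded. Coefficient modules are pulled back along the evident maps. We write $\Omega_n$ for the smooth oriented cobordism group. A closed topological manifold determines a class in $\Omega_n\otimes\Q$ through its rational Pontryagin numbers. If $V,V_0,V'$ have the same boundary, then
\begin{equation}\label{eq:paste}
[V\cup-V']-[V_0\cup-V']=[V\cup-V_0].
\end{equation}

We use freely that gluing aspherical complexes along $\pi_1$-injective aspherical subcomplexes gives an aspherical complex. Let $\sH$ be the presentation complex of Higman's four-generator group. It is acyclic and aspherical, and $\pi_1\sH$ has no non-trivial finite quotient \cite{Hig,DV}. We fix a standard generator $g\in\pi_1\sH$; it has infinite order.

\subsection{Goodness}
We use the following standard facts, see \cite[I.2.6]{Serre} and \cite{GJZ,Lor,WZ}.
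\begin{itemize}
\item A group is good if and only if, for each finite index subgroup $H$, prime $p$ and $j>0$, every class in $H^j(H;\FF_p)$ vanishes on some finite index subgroup of $H$. In particular, $\Z[1/q]$ is good.
\item Goodness is a commensurability invariant. It is preserved by free products, and by extensions of groups with finite classifying spaces.
\item Virtually compact special groups, such as finitely generated right-angled Coxeter groups, are good and residually finite.
\end{itemize}

The next statement combines the malnormal special quotient theorem \cite{Wise,AGM} with the Dehn filling theorem \cite{Osin} and the Cohen--Lyndon property \cite[Theorem 2.5]{Sun}.

\begin{thm}\label{filling}
Let $\Gamma$ be a torsion-free, hyperbolic, virtually compact special group, and let $w\neq1$ be an element which is not a proper power. There is $e_0\geq1$ such that for every positive multiple $e$ of $e_0$:
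\begin{enumerate}
\item $\Gamma(e)=\Gamma/\langle\!\langle w^e\rangle\!\rangle$ is virtually compact special, and $w$ has order $e$ in it;
\item $\langle\!\langle w^e\rangle\!\rangle$ is free on the elements $\gamma w^e\gamma^{-1}$, where $\gamma$ runs over a suitable set of representatives for $\Gamma(e)/\langle w\rangle$.
\end{enumerate}
\end{thm}

\subsection{Surgery}

\begin{thm}\label{surgery}
Let $Z$ be a finite aspherical complex whose fundamental group $\pi$ is a {\rm CAT(0)} group.
\begin{enumerate}
\item Let $\Sigma\to Z$ be a map from a closed topological manifold whose mapping cylinder, relative to $\Sigma$, is an oriented $n$-dimensional Poincar\'e pair. If $n\geq5$ and $n>\dim Z$, then the map extends to a homotopy equivalence $V_0\to Z$ from a topological manifold with $\partial V_0=\Sigma$.
\item The higher signatures of a closed topological $n$-manifold over $Z$ are determined by its symmetric signature in $L^n(\Q\pi)$.
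\end{enumerate}
\end{thm}

Indeed, by Bartels--L\"uck \cite{BL} the $L$-theory assembly maps for $\Z\pi$ and $\Q\pi$ are isomorphisms, and the Whitehead and reduced lower $K$-groups vanish. This gives (2). It also shows that Ranicki's structure group $\mathbb S_n(Z)$ is zero for $n>\dim Z$. The total surgery obstruction relative to the boundary \cite[\S17]{Ran92} lies in this group, which gives (1).

\begin{lemma}\label{thicken}
Let $n$ be even and let $R$ be a smooth $(n-1)$-manifold. Let $Z$ be obtained from $R$ by successively attaching finitely many cells of dimension at most $n/2$, and let $\tau$ be a stable vector bundle on $Z$ extending the tangent bundle of $R$. Then one can attach corresponding handles to $R\times[0,1]$, on the side $R\times1$, to obtain a smooth manifold which is homotopy equivalent to $Z$ relative to $R=R\times0$ and has stable tangent bundle $\tau$.
\end{lemma}
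\begin{proof}
This is surgery below the middle dimension. Let $T$ be the manifold built so far and $\partial_+T$ its outgoing boundary. The dual handles have index at least $n/2$, so $(T,\partial_+T)$ is $(n/2-1)$-connected. The next attaching map $S^{j-1}\to T$ thus deforms into $\partial_+T$, and then to an embedding by general position. Trivialising $\tau$ over the cell gives a stable framing of the normal bundle. Since the rank is $n-j\geq j$, this comes from a framing, which we use to attach the handle.
\end{proof}

\section{A good amalgam}\label{sec:group}

\subsection{The group}
Fix a hyperbolic group $\Gamma=F\rtimes\Z$, where $F$ is free of rank $3$ \cite{Bri}. It is virtually compact special \cite{HW,Agol}. Let $\epsilon\colon\Gamma\to\Z$ be the projection, let $x,y$ be part of a basis of $F$, and put $w=[x,y]$. Any root of $w$ lies in $F$, so $w$ is not a proper power. Let $e_0$ be as in Theorem~\ref{filling}.

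Choose four distinct odd primes not dividing $e_0$. Let $q_1$ be the product of two of them, $q_2$ the product of the other two, and $m=q_1q_2$. For $j=1,2$ put
\[\Lambda_j=\Z[1/q_j]\rtimes\Gamma,\]
where $\gamma$ acts as multiplication by $q_j^{\epsilon(\gamma)}$. Let $z_j$ be the element $1\in\Z[1/q_j]$ and let $w_j\in\Lambda_j$ be the copy of $w$. These generate a copy of $\Z^2$. Define
\[G_0=\Lambda_1*_E\Lambda_2,\qquad E=\langle a,b\rangle\cong\Z^2,\qquad a=z_1=w_2,\quad b=w_1=z_2,\]
and $G=G_0\times\Z$. As $z_j$ is conjugate to $z_j^{q_j}$, its order in any finite quotient of $G$ is prime to $q_j$.

\begin{thm}\label{good}
The group $G$ is good.
\end{thm}
\begin{proof}
It suffices to treat $G_0$ and a finite $p$-primary module $A$, for a prime $p$. All cohomology in this proof has coefficients in $A$. Consider the pairs $e=(e_1,e_2)$ such that $e_j$ is a positive multiple of $e_0$ prime to $q_j$ and $z_j^{e_j}$ acts trivially on $A$. They are directed by divisibility. Call a compatible family of maps indexed by these pairs a \emph{limit equivalence} if it induces an isomorphism on the colimit of the cohomology groups.

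Put $G_0(e)=G_0/\langle\!\langle a^{e_1},b^{e_2}\rangle\!\rangle$. By Theorem~\ref{filling}(1), we have $G_0(e)=\Lambda_1(e)*_{E(e)}\Lambda_2(e)$, where
\[\Lambda_1(e)=\Z/e_1\rtimes\Gamma(e_2),\quad \Lambda_2(e)=\Z/e_2\rtimes\Gamma(e_1),\quad E(e)=\Z/e_1\times\Z/e_2.\]
This is an amalgam of residually finite good groups over a finite group. It is therefore virtually a free product of good groups, and so it is good. Every finite quotient of $G_0$ factors through some $G_0(e)$, so $\widehat{G_0}=\varprojlim\widehat{G_0(e)}$. Hence the continuous cohomology of $\widehat{G_0}$ is $\varinjlim H^*(G_0(e))$. We must show that $G_0\to G_0(e)$ is a limit equivalence.

Introduce the intermediate groups
\[\Lambda_j^\flat=\Z/e_j\rtimes\Gamma\quad\text{and}\quad E_j^\flat=\Z/e_j\times\langle w_j\rangle\leqslant\Lambda_j^\flat.\]
Below, $B$ is a functorial classifying space and unions are homotopy pushouts.

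\emph{Step 1.} Since $\Z[1/q_j]$ is good, $\Z[1/q_j]\to\Z/e_j$ is a limit equivalence. The cohomology of $\Gamma$ commutes with filtered colimits, so the Lyndon--Hochschild--Serre spectral sequence shows that $\Lambda_j\to\Lambda_j^\flat$ is a limit equivalence. By Mayer--Vietoris, so is
\[BG_0\longrightarrow B\Lambda_1^\flat\cup_{BE}B\Lambda_2^\flat\simeq B\Lambda_1^\flat\cup_{BE_1^\flat}\Pi_e\cup_{BE_2^\flat}B\Lambda_2^\flat,\]
where $\Pi_e=BE_1^\flat\cup_{BE}BE_2^\flat$.

\emph{Step 2.} The space $B\Lambda_1^\flat\cup_{BE_1^\flat}BE(e)$ has fundamental group $\Lambda_1(e)$. Up to homotopy, its universal cover is obtained from a classifying space of $\langle\!\langle w^{e_2}\rangle\!\rangle\leqslant\Gamma$ by coning off one conjugate of $w^{e_2}$ for each element of $\Lambda_1(e)/E(e)=\Gamma(e_2)/\langle w\rangle$. This is contractible by Theorem~\ref{filling}(2). The same holds for $\Lambda_2$, and so
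\[BG_0(e)\simeq B\Lambda_1^\flat\cup_{BE_1^\flat}BE(e)\cup_{BE_2^\flat}B\Lambda_2^\flat.\]

\emph{Step 3.} It remains to show that $\Pi_e\to BE(e)$ is a limit equivalence. As $q_1$ and $q_2$ are coprime, we may assume by symmetry that $p\nmid q_2$. The kernel of $\widehat\Z\to\varprojlim\Z/e_2$ then has order prime to $p$, so $\Z\to\Z/e_2$ is a limit equivalence. Both $E\to E_2^\flat$ and $E_1^\flat\to E(e)$ are given by reducing the factor $\langle b\rangle$ modulo $e_2$, so both are limit equivalences. The first implies that $BE_1^\flat\to\Pi_e$ is a limit equivalence, and the second then gives the claim.
\end{proof}

\subsection{A graph manifold}
Let $S$ be a one-holed torus with $\pi_1S=\langle x,y\rangle$ and boundary $w$. Let $X_0$ be the union of two copies of $S^1\times S$, glued by interchanging the factors of $S^1\times\partial S$, and put $X=X_0\times S^1$. A hyperbolic metric on $S$ with geodesic boundary of the same length as $S^1$ makes $X$ locally CAT(0).

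The group $\Lambda_j$ is an ascending HNN extension of $\langle z_j\rangle\times F$. It thus has a classifying space obtained from $S^1\times(S\vee S^1)$ by attaching $S^1\times(\text{rose})\times[0,1]$ along its two ends. Gluing these two spaces along the torus gives a finite $3$-dimensional classifying space $K_0$ for $G_0$ which contains $X_0$ as a subcomplex. The circle factors of the two pieces of $X_0$ represent $z_1$ and $z_2$.

Put $K=K_0\times S^1$. As $K$ is $4$-dimensional, collapsing the complement of an open $4$-cell of $X$ defines a map
\begin{equation}\label{eq:kappa}
\kappa\colon K\to S^4\quad\text{with}\quad\deg(\kappa|_X)=1.
\end{equation}

Let $S^\circ$ be $S$ with an open disc removed, so that $\pi_1S^\circ$ is free on $x,y,w$. Let $Y_0\subset X_0$ be the union of the two copies of $S^1\times S^\circ$, and put $Y=Y_0\times S^1$. Then $Y$ is parallelisable and collapses to a $3$-complex.

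Choose a smooth map $\theta\colon S^\circ\to S^1$ which is a product near the boundary, is the given parametrisation on $\partial S$, and is a diffeomorphism on the other boundary circle. The maps $(s,v)\mapsto s\,\theta(v)$ on the two pieces of $Y_0$ fit together. Composing with $Y\to Y_0$ gives a fibre bundle
\[\chi\colon Y\to S^1\quad\text{with}\quad\chi_*(z_1)=\chi_*(z_2)=1.\]
We may write $X=Y\cup(D\times D^2)$, where $D$ is a union of two tori and $\chi$ restricts on $\partial Y=D\times S^1$ to the projection to $S^1$.

Let $\zeta$ be a primitive $m$th root of unity. Recall that $1-\xi$ is an algebraic unit whenever the order of the root of unity $\xi$ has two distinct prime factors.

\begin{lemma}\label{acyclic}
Let $\cH$ be a $\Z[\zeta]$-module, regarded as a local system on $Y$ on which $\gamma$ acts by $\zeta^{\chi_*(\gamma)}$.
\begin{enumerate}
\item If $G$ acts on a module $A$ through a finite quotient, then $H_*(Y;\cH\otimes A)=0$.
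\item $H_*(\partial Y;\cH\otimes\Z[\pi_1X])=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A local system on a product with a circle is acyclic if $1-z$ is invertible on it, where $z$ is the monodromy around the circle. For (2), use the circle factor of $D\times S^1$. It is null-homotopic in $X$, so it acts by $\zeta\otimes1$.

For (1), choose $d$ prime to $q_j$ such that $z_j^d$ acts trivially on $A$. Then $z_j^d$ acts on $\cH\otimes A$ by $\zeta^d\otimes1$, and the order of $\zeta^d$ is divisible by $q_j$. So $1-z_j^d$ is invertible, and hence so is its factor $1-z_j$. Thus both pieces of $Y$, and their intersection, are acyclic.
\end{proof}

The inclusion $Y\subset K$ is not $\pi_1$-injective. We now repair this without changing homology or finite quotients. Form $X_0'$ from $X_0$ by attaching a copy of $S^1\times\sH$ along each of the circles $z_1$ and $z_2$. Put $X'=X_0'\times S^1$ and $K'=K\cup_XX'$. These are finite aspherical $4$-complexes. Collapsing $\sH$ gives a retraction $r\colon(K',X')\to(K,X)$. On either space, $r$ is a homology isomorphism for all coefficients pulled back from the target.

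\begin{lemma}\label{inject}
There is a map $\iota\colon Y\to X'$ such that $r\iota$ is homotopic to the inclusion and $\pi_1Y\to\pi_1K'$ is injective.
\end{lemma}
\begin{proof}
We omit the last circle factor. On the $j$th piece of $Y_0$ define $\iota_*$ by
\[z_j\mapsto z_j,\qquad x\mapsto xg,\qquad y\mapsto y,\qquad w\mapsto[x,y],\]
using the $j$th copy of $\sH$. The two definitions agree on $E$, and $r_*\iota_*$ is induced by the inclusion. The elements $xg,x,y$ are a basis of $\langle x,y\rangle*\langle g\rangle$, and $y,[x,y]$ freely generate a subgroup of $\langle x,y\rangle$. Hence $\iota_*$ embeds the $j$th vertex group in
\[\langle z_j\rangle\times(F*\pi_1\sH)\leqslant\Lambda_j'=\Lambda_j*_{\langle z_j\rangle}(\langle z_j\rangle\times\pi_1\sH).\]
It is the identity on the edge group, so it embeds $\pi_1Y_0$ in $\Lambda_1'*_E\Lambda_2'$ by the normal form theorem.
\end{proof}

\section{Cyclotomic fibres}\label{sec:fibre}

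\begin{defn}
A \emph{cyclotomic fibre} of dimension $2j\geq2$ is a connected aspherical smooth $2j$-manifold $P$, with a diffeomorphism $h$ that is the identity near some boundary point, such that
\begin{enumerate}
\item the reduced integral homology of $P$ is a free abelian group $\cH$ concentrated in degree $j$, with unimodular intersection form;
\item $\Phi_m(h_*)=0$ on $\cH$, where $\Phi_m$ is the $m$th cyclotomic polynomial.
\end{enumerate}
\end{defn}

Thus $\cH$ is a $\Z[\zeta]$-module, and $\partial P$ is a homology sphere by duality. For $\alpha\in(0,1)$ with denominator exactly $m$, let $\sigma_\alpha(P)$ be the signature of the Hermitian form $i^j\,v\cdot\overline{v'}$ on the $e^{2\pi i\alpha}$-eigenspace of $h_*$. Call $P$ \emph{coherent} if the numbers $(1-2\alpha)^j\sigma_\alpha(P)$ are all positive or all negative. If $j$ is even, a coherent fibre has non-zero signature.

\begin{lemma}\label{surface}
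There is a coherent cyclotomic fibre of dimension $2$.
\end{lemma}
\begin{proof}
We first use Zarhin's quaternion trick to find a definite unimodular lattice. Give $\mathcal O=\Z[\zeta]$ the positive definite form $\operatorname{Tr}(v\overline{v'})$. Let $\mathcal O^*$ be the dual lattice and choose $c\geq1$ with $c\,\mathcal O^*\subset\mathcal O$. By the four squares theorem there is an integral $4\times4$ matrix $Q$ with $Q^TQ=(c-1)I$. Put
\[\cH=\{(v,v')\in(\mathcal O^*)^4\oplus(\mathcal O^*)^4 : v'-Qv\in\mathcal O^4\}.\]
The sum form $\langle\,,\rangle$ is integral on $\cH$, and $[\cH:\mathcal O^8]=[\mathcal O^*:\mathcal O]^4$. Hence $\cH$ is unimodular, and $\zeta$ acts on it isometrically.

Since $\zeta-\zeta^{-1}$ is a unit, $\omega=\langle\,\cdot\,,(\zeta-\zeta^{-1})\,\cdot\,\rangle$ is a unimodular $\zeta$-invariant symplectic form. Realise $(\cH,\omega)$ as the first homology of a surface with one boundary component, and $\zeta$ by a diffeomorphism which is the identity near the boundary. On the $e^{2\pi i\alpha}$-eigenspace we have $i\omega(v,\bar v)=2\sin(2\pi\alpha)\langle v,\bar v\rangle$, which gives coherence.
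\end{proof}

\begin{prop}\label{fibre}
In every even dimension at least $4$ there is a coherent cyclotomic fibre whose fundamental group has no non-trivial finite quotient.
\end{prop}
\begin{proof}
Given a coherent fibre $(P,h)$ of dimension $2j$, we construct one of dimension $2j+2$ with the extra property. Lemma~\ref{surface} starts the induction.

\emph{Construction.} Choose generators $\gamma_1=1,\gamma_2,\dots,\gamma_d$ of $\pi_1P$, allowing repetitions, with $d>m$ prime to $m$. Let $\Delta$ be a disc with $d$ holes. Let $P^\circ\to\Delta$ be the $P$-bundle pulled back from the mapping torus $C\to S^1$ of $h$ by a map $\Delta\to S^1$ which is a degree one diffeomorphism on each inner boundary circle. Then $\pi_1P^\circ=\pi_1P\rtimes\langle t_1,\dots,t_d\rangle$, where each $t_l$ acts by $h_*$.

The map $h$ acts fibrewise on $P^\circ$. Over the $l$th inner circle lies a copy $C_l$ of $C$, on which $h$ is the time-one map of the suspension flow. After an isotopy supported in collars, we may therefore assume that $h$ is the identity near every $C_l$. It is still the identity near a boundary point outside these collars.

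Choose an embedded circle in the interior of $C_l$ representing $t_l\gamma_l$, which has infinite order. Along its tubular neighbourhood $S^1\times D^{2j}$ attach a $(2j+2)$-dimensional thickening of $\sH$, identifying the circle with $g$; this is possible by Lemma~\ref{thicken}. The resulting manifold $P'$ is aspherical. Extend $h$ to $P'$ by the identity.

\emph{Finite quotients.} In a finite quotient of $\pi_1P'$ the Higman groups die, so $t_l\gamma_l=1$ for all $l$. In particular $t_1=1$. As all the $t_l$ act in the same way, they all centralise the image of $\pi_1P$. This image is generated by the elements $\gamma_l=t_l^{-1}$, so it is abelian. It is therefore a quotient of $H_1(P)/(1-h_*)=0$. Hence every $t_l$ dies too, and the quotient is trivial.

\emph{Homology.} Since $H_0(\Delta;\cH)=0$, the reduced homology of $P^\circ$ consists of $H_1(\Delta)$ in degree $1$ and the free abelian group $H_1(\Delta;\cH)$ in degree $j+1$. Homologically, the copies of $\sH$ are $2$-cells killing a basis of $H_1(\Delta)$. So the reduced homology of $P'$ is $H_1(\Delta;\cH)$, and $h$ acts on it through the coefficients. Up to a sign depending only on $j$, its intersection form is obtained by intersecting in $\Delta$ and then in $P$. The boundary monodromies are $\zeta$ and $\zeta^{-d}$, so $H_*(\partial\Delta;\cH)=0$. The form is thus unimodular by Poincar\'e duality on $\Delta$.

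\emph{Coherence.} Consider a unitary line system on a punctured sphere with monodromies $e^{2\pi i\mu_l}$, where $0<\mu_l<1$. The Hermitian form on its first homology has type $(\sum\mu_l-1,\sum(1-\mu_l)-1)$, up to an overall sign convention \cite[\S2]{DM}. For us, $d$ of the $\mu_l$ equal $\alpha$ and the last is $\lceil d\alpha\rceil-d\alpha$. Thus
\[\sigma_\alpha(P')=\pm\,\sigma_\alpha(P)\,(d+1-2\lceil d\alpha\rceil),\]
with a sign independent of $\alpha$. The last factor differs from $d(1-2\alpha)$ by less than $1$, and $|d(1-2\alpha)|\geq d/m>1$. So it has the sign of $1-2\alpha$, and $P'$ is coherent.
\end{proof}

\section{Changing Pontryagin numbers}\label{sec:main}

Fix $n=4k\geq8$ and a fibre $(P,h)$ of dimension $n-4$ as in Proposition~\ref{fibre}. Then $\sigma(P)\neq0$. Let $C$ be the mapping torus of $h$, and let $U=Y\times_{S^1}C$ be the $P$-bundle over $Y$ pulled back by $\chi$. Since $h$ fixes a boundary disc, $\partial U$ contains $R=Y\times D^{n-5}$. For every local system $A$ on $Y$, the Serre spectral sequence gives
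\begin{equation}\label{eq:kernel}
H_*(U,R;A)\cong H_{*-2k+2}(Y;\cH\otimes A),
\end{equation}
and similarly over $\partial Y$. Write $\pi=\pi_1X$, and let $u\in H^4(X;\Q)$ evaluate to $1$ on $[X]$.

\subsection{A second filling}
An \emph{envelope} of $U$ is a connected smooth $n$-manifold $V\supset U$, with a map $V\to X$ extending $U\to Y$, such that $H_*(V,U;\Z\pi)\to H_*(X,Y;\Z\pi)$ is an isomorphism.

\begin{prop}\label{second}
Let $V$ be an envelope. There are a topological manifold $V_0$ with $\partial V_0=\partial V$ and a homotopy equivalence $V_0\to X$ extending $\partial V\to X$. For any such $V_0$, the closed manifold $\overline V=V\cup-V_0$ satisfies
\[\langle L_{k-1}(\overline V)\cup u,[\overline V]\rangle=\sigma(P).\]
\end{prop}
\begin{proof}
\emph{Existence.} Write $\sC$ for chains with coefficients in $\Z\pi$, and let $\sK$ be the homotopy fibre of $\sC(U)\to\sC(Y)$. It carries the intersection form
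\[\phi\colon\sK\to\sC(U)\to\sC(U,\partial U)\simeq\sC^{n-*}(U)\to\sK^{n-*}.\]
Collapsing the complement of a fixed half-ball in each fibre defines a degree one map $U\to Y\times D^{n-4}$ with kernel $\sK$. On the boundary this is a $\Z\pi$-homology equivalence, because $\partial P$ is a homology sphere and by Lemma~\ref{acyclic}(2). Duality for the kernels of a degree one map \cite[Lemma 2.2]{Wall99} shows that $\phi$ is a chain equivalence.

By the definition of an envelope, $\sK$ is also the homotopy fibre of $\sC(V)\to\sC(X)$. Intersection forms are natural for codimension zero inclusions, so the form induced on $\sK$ by $V$ is again $\phi$. Let $\mathrm{Cyl}$ be the mapping cylinder of $\partial V\to X$. Cap product with the image of $[V]$ is the composite
\[\sC^{n-*}(X)\to\sC^{n-*}(V)\simeq\sC(V,\partial V)\to\sC(\mathrm{Cyl},\partial V).\]
The first map has cofibre $\sK^{n-*}$, the last has fibre $\sK$, and the resulting map $\sK\to\sK^{n-*}$ is $\phi$. By the octahedral axiom the composite is an equivalence. As $\partial V$ is a closed manifold, $(\mathrm{Cyl},\partial V)$ is a Poincar\'e pair, and Theorem~\ref{surgery}(1) provides $V_0$.

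\emph{Independence.} The map $V\to X$ lifts, up to homotopy, to a map $V\to V_0$ which is the identity on the boundary. This gives a degree one map from $\overline V$ to the double of $V_0$, with kernel $(\sK,\phi)$. The double bounds over $X$. Over $\Q\pi$, a symmetric structure is determined by its underlying chain map. So the symmetric signature of $\overline V$ in $L^n(\Q\pi)$ is the class of $(\sK,\phi)$, see \cite[\S2]{Ran80}. By Theorem~\ref{surgery}(2), the number in the statement depends on neither $V$ nor $V_0$. We compute it for one choice.

\emph{A model.} Since $1-\zeta$ is a unit, $C$ is a homology circle. Attach a $2$-handle to $C\times[0,1]$ along a section of $C\times1\to S^1$. This gives an acyclic manifold $J$ with $C=C\times0\subset\partial J$. Extend $C\to S^1$ to $J\to D^2$. Then
\[V=U\cup_{D\times C}(D\times J)\longrightarrow Y\cup(D\times D^2)=X\]
is an envelope.

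The boundary $\partial C$ maps to $S^1\times S^{n-5}$ by a $\Z[\Z]$-homology equivalence. By Theorem~\ref{surgery}(1) it bounds a manifold $C_0$ with a homotopy equivalence $C_0\to S^1$ extending the projection. Replacing $C$ by $C_0$ in the homology sphere $\partial J$ gives another homology sphere. By the same theorem it bounds a contractible manifold $J_0$. Put
\[V_0=(Y\times_{S^1}C_0)\cup_{D\times C_0}(D\times J_0).\]
This is a manifold because $\chi$ is a fibre bundle, and $\partial V_0=\partial V$. The map $\partial V\to X$ extends to a map $V_0\to X$ which is a homotopy equivalence on both pieces and their intersection.

The required number is the signature of a transverse preimage in $\overline V$ of an interior point of $Y$; see \cite[\S9.5]{FQ} for topological transversality. This preimage is $P\cup-P_0$, where $P_0$ is a transverse point preimage of $C_0\to S^1$. Now $P_0$ cuts the contractible universal cover of $C_0$ into two sides. By Mayer--Vietoris, its middle homology is the direct sum of the kernels of the maps to the two sides. Both kernels are isotropic, so $\sigma(P_0)=0$. Hence the preimage has signature $\sigma(P)$.
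\end{proof}

\subsection{Exchange pairs}
The manifold $U$ does not contain the $4$-cycle $X$. We are therefore free to prescribe $p_1$ on this cycle when building an envelope.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\tau$ be the pullback to $K'$, by $\kappa r$, of a stable bundle on $S^4$ with $p_1\neq0$; here $\kappa$ is as in \eqref{eq:kappa}. The manifold $R$ is parallelisable and collapses to a $3$-complex. So $\iota^*\tau$ is its stable tangent bundle, both being trivial. Moreover, the mapping cylinders of $\iota\colon R\to X'\subset K'$ are built from $R$, up to homotopy, using cells of dimension at most $4\leq n/2$. Lemma~\ref{thicken} gives thickenings $T'\subset T$ of $X'\subset K'$ with stable tangent bundle $\tau$. They do not depend on $P$. Put
\[V=U\cup_RT',\qquad W_1=U\cup_RT.\]
By Lemma~\ref{inject}, $r$ makes $V$ an envelope, and $W_1\simeq U\cup_YK'$ is aspherical.

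Let $V_0$ be as in Proposition~\ref{second}. The manifold $W_1$ is obtained from $V$ by attaching handles. Attach the same handles to $V_0$ to obtain $W_0$, and extend $V\to V_0$ by the identity to $f\colon W_1\to W_0$. In terms of homotopy pushouts,
\[W_0\simeq V_0\cup_VW_1\simeq X\cup_{X'}K'\simeq K,\]
and $f$ is given by $U\to Y$ and $r$. So $W_0$ is aspherical, and (E1) is Theorem~\ref{good}. The map $f_*\colon\pi_1W_1\to G$ is onto. Its kernel is normally generated by $\pi_1P$ and two Higman groups, none of which has a non-trivial finite quotient. This proves (E2). Condition (E3) follows from \eqref{eq:kernel}, Lemma~\ref{acyclic}(1), and the fact that $r$ is a homology isomorphism.

By \eqref{eq:paste}, we have $[W_1\cup-W_0]=[\overline V]$, so it remains to compute $s_k(\overline V)$. By \eqref{eq:kernel} and Lemma~\ref{acyclic}(1) with $A=\Q$, the map from $\overline V$ to the double of $V_0$ is a rational homology equivalence. Therefore $L_k(\overline V)=0$ and
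\[H^j(\overline V;\Q)\cong H^j(X;\Q)\oplus H_{n-j}(X;\Q).\]
Let $\beta\in H_4(T';\Q)$ be the class mapping to $[X]$, and let $v\in H^{n-4}(\overline V;\Q)$ be its Poincar\'e dual. The classes $u$ and $v$ span the cohomology in degrees $4,8,\dots,n-4$. Identifying top classes with numbers, we have
\[u^2=0,\quad uv=1,\quad \lambda:=L_{k-1}u=\sigma(P)\neq0,\quad t:=L_1v=\tfrac13\langle p_1(\tau),\beta\rangle\neq0.\]

All coefficients of positive degree in $\log(\sqrt z/\tanh\sqrt z)$ are non-zero. So $s_k$ is a non-zero multiple of the top component of the logarithm of the total $L$-class.

If $k\geq3$, then $L(\overline V)=1+tu+\lambda v$, and this component is $-t\lambda\neq0$.

If $k=2$, put $c=v^2$, the self-intersection of $\beta$ in $T'$. Then $L_1=(t-\lambda c)u+\lambda v$, and the component is
\[-\tfrac12L_1^2=-\tfrac12\lambda(2t-\lambda c).\]
Replacing $P$ by $-P$ changes the sign of $\lambda$ and leaves $t$ and $c$ unchanged. For at least one of the two choices the component is non-zero.
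\end{proof}

\subsection{Closing up}

\begin{prop}\label{close}
Let $(W_1,W_0)$ be an exchange pair of dimension $n\geq5$. There is a degree one profinite equivalence $N\to M$ of good smooth spin manifolds with vanishing Stiefel--Whitney numbers such that, in $\Omega_n\otimes\Q$,
\[[M]=0\quad\text{and}\quad[N]=d\,[W_1\cup-W_0]\]
for some even $d>0$.
\end{prop}
\begin{proof}
\emph{Construction.} Choose a flag PL triangulation $\Sigma$ of the common boundary, with vertex set $I$. Let $Z_\Sigma\subset[-1,1]^I$ be the union of the faces whose set of free coordinates is empty or spans a simplex of $\Sigma$. Each vertex has a small neighbourhood which is a cone on $\Sigma$. Replace all these cones by copies of $W_0$, called \emph{cores}. The result is a closed connected orientable topological manifold $M$. Equivalently, $M$ is the reflection construction $((\Z/2)^I\times W_0)/{\sim}$ whose mirrors are the dual cells of the vertices of $\Sigma$.

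Form $N$ by replacing \emph{one} core by $W_1$, and extend $f$ by the identity to a degree one map $N\to M$. A reflection reverses the orientation of $M$, so $[M]=0$ rationally. By \eqref{eq:paste}, we get $[N]=[W_1\cup-W_0]$.

\emph{Asphericity.} In the universal cover $\widetilde N$, replace each component $\widetilde W$ of the preimage of a core by the cone on its boundary. This gives a simply connected finite-dimensional cube complex. Its vertex links cover $\Sigma$ and so are flag. The complex is therefore CAT(0), and in particular contractible. The complement of each open cone retracts to the base of that cone along geodesics. Hence each $\widetilde W$ is a homotopy retract of $\widetilde N$, so it is simply connected, and thus contractible. The replacement therefore preserved the homotopy type, and $\widetilde N$ is contractible. The same argument applies to $M$.

\emph{Goodness of $M$.} Let $M'\to M$ be a connected finite cover and let $\eta\in H^j(M';\FF_p)$ with $j>0$. Components of preimages of cores will also be called cores. By (E1), there is a finite regular cover $W'\to W_0$ which factors through every core of $M'$ and kills the restriction of $\eta$ to each of them. Let $\Sigma'$ be its triangulated boundary. The reflection construction applied to $W'$ is a finite cover $M(W')$ of $M$.

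Let $M''$ be a component of $M'\times_MM(W')$. Its cores are copies of $W'$, and $\eta$ vanishes on them. Collapsing each core to a point gives a finite cover $Z''$ of $Z_{\Sigma'}$, and the pullback of $\eta$ to $M''$ comes from a class on $Z''$. The space $Z''$ is aspherical, and its fundamental group has finite index in a right-angled Coxeter group. So the class dies in a finite cover of $Z''$, and $\eta$ dies in the induced cover of $M''$. Thus $M$ is good.

\emph{Goodness of $N$.} The space $M$ is the homotopy pushout $N\cup_{W_1}W_0$. By (E2), the map $\pi_1N\to\pi_1M$ is onto, and its kernel is normally generated by elements that die in all finite quotients. So $N\to M$ is a profinite equivalence. By (E3) and excision, it induces isomorphisms on homology with all finite coefficient modules. By Pontryagin duality the same holds for cohomology. Hence $N$ is good.

\emph{Smoothing.} The properties established so far persist in corresponding finite covers of $M$ and $N$, except that characteristic numbers are multiplied by the degree. The successive obstructions to smoothing lie in cohomology with coefficients in the finite groups $\pi_j(\mathrm{Top}/\mathrm O)$ \cite{KS}. By goodness each obstruction dies in a finite cover, and so does $w_2$. After finitely many steps, both manifolds are smooth and spin. Finally, pass to a cover killing the top class modulo $2$. It has even degree, so its Stiefel--Whitney numbers vanish.
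\end{proof}

\subsection{Assembling the proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
A profinite equivalence of good manifolds induces isomorphisms on cohomology with coefficients in every $\FF_p$, and hence in $\Z$. If it has degree one, it preserves the signature. So (2) implies (1).

For the converse, let $\mathcal E_n\subset\Omega_n\otimes\Q$ be the set of classes $[W_1\cup-W_0]$ of exchange pairs. Conditions (E1)--(E3) are preserved by reversing orientations and by boundary connected sums, so $\mathcal E_n$ is a subgroup. They are also preserved by taking the product with a good oriented smooth manifold; for (E3), use the Serre spectral sequence over that manifold.

Let $Z_1$ be a surface bundle over a surface, with base and fibre of genus at least $2$, which has non-zero signature \cite{Ati}. It is good. For $j\geq2$, let $Z_j$ be the good $4j$-manifold $N$ obtained from Theorem~\ref{C} and Proposition~\ref{close}. Then $s_j(Z_j)\neq0$ for all $j\geq1$. By Thom's theorem \cite[\S\S16--18]{MS},
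\[\Omega_*\otimes\Q=\Q[Z_1,Z_2,\dots].\]
For $j\geq2$ we have $\sigma(Z_j)=0$ and $[Z_j]\in\mathcal E_{4j}$. The kernel of the signature is therefore spanned by the monomials involving some $Z_j$ with $j\geq2$, and all of these lie in $\mathcal E_*$.

If $\sigma(Z)=0$, it follows that a positive multiple of $[Z]$ lies in $\mathcal E_{4k}$. Proposition~\ref{close} gives $N\to M$ with $[M]=0$ and $[N]=d[Z]$ rationally, for some even $d>0$. The Stiefel--Whitney numbers of $M$, $N$ and $dZ$ all vanish. By \cite{Wall60}, both equalities hold in $\Omega_{4k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
If $\psi$ is not a multiple of the signature, then $k\geq2$ and there is $Z$ with $\sigma(Z)=0\neq\psi(Z)$. Theorem~\ref{A} gives $\psi(M)=0\neq\psi(N)$. Together with the first paragraph of its proof, this gives (1) and (2), as well as (3) when $4\mid n$. When $4\nmid n$ there are no Pontryagin numbers, and (3) follows from \cite[Theorem A]{HN} and \cite{Wall60}.
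\end{proof}

\section{Limits of the method}\label{sec:limits}

Our isomorphisms of profinite completions are induced by maps of manifolds. This leaves two questions untouched.

First, such maps preserve the signature. We do not know whether two good manifolds with abstractly isomorphic completions must have the same signature up to sign. By Corollary~\ref{B}, its multiples are the only rational characteristic numbers for which this question remains, and $4$ is the only dimension in which the oriented cobordism question remains.

Second, if $\pi_1N$ is residually finite, then a degree one profinite equivalence $N\to M$ of aspherical manifolds is a homotopy equivalence. Such a map could change a Pontryagin number only by violating the Novikov conjecture. We do not know whether Pontryagin numbers can differ, other than by sign, when both groups are good and residually finite and the completions are only abstractly isomorphic.

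\end{document}
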